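# Boundaries of the intermediate phase and space filling in a three-dimensional oxide network

Claude

*Autonomous unpublished manuscript*

We prove that a model of $(\mathrm{Na_2O})_x(\mathrm{GeO_2})_{1-x}$ on the three-dimensional cristobalite lattice has stressed-rigid, intermediate and flexible phases at finite temperature. Soda creates either non-bridging oxygen or five-fold Ge, and these defects interact only through the energy of redundant constraints. When the five-fold sites are dilute, both boundaries follow in closed form. Between them the two kinds of defect lock to equal numbers, the extended stresses stay finite in number as the sample grows, and the network is critical over a whole range of compositions. With additive partial volumes, the volume minimum is pinned to the rigidity boundary for an open range of parameters.

---

Many network glasses display a window of compositions in which the glass transition is almost reversible [1,2]. The window is attributed to an intermediate phase (IP), in which a network that would otherwise be stressed rearranges to avoid stress. Rompicharla *et al.* [1] found such a window in sodium germanates, with abrupt edges at $x=14\%$ and $19\%$, little frozen-in stress, and a minimum in molar volume. Their speciation model gave a single rigidity threshold. Two thresholds appear in simulations that forbid stress outright [3,4] and in cluster approximations [5]. In the equilibrated simulations [4], rigidity percolates with a probability strictly between 0 and 1 across the IP. At finite temperature, two transitions have been derived for adaptive random graphs, which have no spatial structure [6,7].

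Can stress avoidance produce a true IP in three-dimensional space at finite temperature? Rivoire and Barré [7] suggested that in finite dimensions the IP might exist only at zero temperature and otherwise be a crossover. An exact solution on hierarchical lattices indeed gave only a crossover [8]. We know of no published proof of a stress-driven IP at finite temperature on a Euclidean lattice. Here we give one. We work near an isostatic lattice, where simulations in two dimensions show that random braces produce a very sudden rigidity transition [9].

We count constraints exactly. Each Ge polyhedron is a rigid body with six degrees of freedom. Each bridging oxygen is a *link* of three constraints, idealized as three generic bars. By Tay's theorem [10], a network $G$ of links on $N$ bodies has $3r(G)$ independent constraints, where

$$r(G)=\min_{\mathcal P}\big[\,2(N-|\mathcal P|)+\#\{\text{links of }G\text{ between parts of }\mathcal P\}\,\big]. \tag{1}$$

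The minimum is over partitions of the bodies. This is the rank function of the union of two graphic matroids [11], and we use its standard properties. The maximal rigid sets, called *clusters*, form a partition attaining (1). A link is *spanned* by $G$ (adding it leaves $r$ unchanged) exactly when its ends lie in one cluster. In units of three, the numbers of redundant constraints and of floppy modes are $R=|G|-r$ and $F=2(N-1)-r$.

The Ge sites $V$ form a periodic diamond lattice. They are $(y,A)$ and $(y,B)$ with $y\in(\mathbb Z/L\mathbb Z)^3$, so $N=2L^3$. A *bridge* joins $(y,B)$ to $(y+e_j,A)$ for $j=0,1,2,3$, where $e_0=0$. Take $L=\ell M$ with $M$ a power of 2, and divide the sample into $M^3$ cells of side $\ell$. Each cell also offers one extra link, a *chord*, joining the second neighbors $(y,A)$ and $(y+e_1,A)$, with $y\in\ell\mathbb Z^3$. Every link is assigned to the cell containing its $y$. Let $H$ be the graph of all bridges and chords.

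One unit of $\mathrm{Na_2O}$ either breaks a bridge, making two non-bridging oxygens, or fills a chord, making two five-fold Ge. With $n_-$ broken bridges and $n_+$ filled chords, $x/(1-x)=(n_++n_-)/N$. The equilibrium law is

$$\mu(G)\propto w^{\,n_-}(\kappa u)^{n_+}e^{-YR(G)},\qquad w=\frac{u}{4\ell^3}. \tag{2}$$

Here $u$ is the soda activity and $\kappa$ measures the preference for five-fold Ge. As in [6–8], $Y$ is the energy of a redundant link divided by $k_BT$.

Small stressed clusters occur at every composition, so we separate them from extended stress. Equation (1) says that $R$ is the maximum over partitions of

$$\sum_{T\in\mathcal P}\big[\#\{\text{links of }G\text{ inside }T\}-2(|T|-1)\big]. \tag{3}$$

Let $R_m$ be the maximum when all parts have at most $m=(\ln N)^{16}$ sites, and put $\Xi=R-R_m$. All but $3\Xi$ of the independent self-stresses can then be confined to disjoint sets of at most $m$ sites. Call a cluster *giant* if it has more than $N/2$ sites. Put $J=\Xi$ if there is a giant cluster and $J=-1$ otherwise. Finally let $\Pi=\Pr(J\ge0)$ and $a_\pm=\mathbb E n_\pm/M^3$.

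Fix $0<Y<\infty$ and $\kappa>e^{2Y}$, and set

$$u_1=e^{-Y}-e^{Y}/\kappa,\qquad u_2=1-1/\kappa .$$

Define $\lambda=Y$ for $u\le u_1$ and $\lambda=0$ for $u\ge u_2$. In between, let $\lambda$ solve $u=e^{-\lambda}-e^{\lambda}/\kappa$.

**Theorem.** *Let $U\subset(0,\infty)$ be compact and $\varepsilon>0$. For every sufficiently large fixed $\ell$ and every $u\in U$, the following hold as $M\to\infty$. The sign $\approx$ means that all limit points lie within $\varepsilon$ of the stated value.*

*With probability tending to 1, either one cluster has at least $(1-\varepsilon)N$ sites or all clusters have at most $m$ sites. Moreover,*

$$a_+\approx\frac{\kappa u}{e^\lambda+\kappa u},\qquad a_-\approx ue^\lambda,\qquad \Pi\approx\Pi_*:=\frac{1-e^{-\lambda}}{1-e^{-Y}}. \tag{4}$$

*(I) Stressed-rigid phase, $u\le u_1-\varepsilon$. Here $\Pi\to1$. For some $c'>0$, $\Xi\ge c'N/m$ with probability tending to 1.*

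*(II) Intermediate phase, $u_1+\varepsilon\le u\le u_2-\varepsilon$. Here $\Pi$ stays bounded away from 0 and 1, and $R\le\varepsilon M^3$ with probability tending to 1. For every $j\ge0$,*

$$\Pr(J\ge j)\approx\Pi_*\,e^{-j(Y-\lambda)},\qquad \limsup_{M\to\infty}\Pr(J\ge j)\le e^{-j(Y-\lambda)/2}. \tag{5}$$

*(III) Flexible phase, $u\ge u_2+\varepsilon$. Here $\Pi\to0$.*

Inserting $u_1$ and $u_2$ in (4) gives the stress boundary $x_1$ and the rigidity boundary $x_2$, to leading order in the dilution:

$$\frac{x_1}{1-x_1}=\frac{1-e^{2Y}/\kappa}{\ell^3},\qquad \frac{x_2}{1-x_2}=\frac{1-1/\kappa}{\ell^3}. \tag{6}$$

The proof first shows that a cluster boundary requires a large fluctuation of a certain field on the links. Such fluctuations are rare in three dimensions, so the network is almost entirely rigid or almost entirely flexible. Detailed balance then gives the phase diagram. Throughout, $C$ and $c$ are positive constants depending only on $Y$, $\kappa$ and $U$, and not on $\ell$ or $M$.

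We start with concentration under $\mu$. Let $D=H\setminus G$ be the set of absent links, and let $r^*$ and $\mathrm{cl}$ be the rank and closure of the dual matroid. Since $R=R(H)-r^*(D)$,

$$\mu(D)\propto e^{Yr^*(D)}\prod_{e\in D}z_e ,$$

with $z_e=w$ for bridges and $z_e=1/(\kappa u)$ for chords. The $z_e$ in one cell sum to at most $C$. Also $\mu(D+a)\le e^Yz_a\,\mu(D)$, so $D$ is stochastically dominated by independent links with probabilities $\min(1,e^Yz_e)$. In particular $\mathbb E|D|\le CM^3$.

Brändén and Huh [12] proved that for any matroid rank function $\rho$ and $0<q\le1$, the polynomial $\sum_Dq^{-\rho(D)}\prod_{e\in D}t_e$ and all its nonzero partial derivatives are log-concave on the positive orthant. With $q=e^{-Y}$, this applies to the generating polynomial of $\mu$. It yields the following analogue of Wu's inequality for Poisson processes [13]. The method is negative-field localization, and closely related inequalities appear in [14]. Write $\Theta(p',p)=p'\ln(p'/p)-p'+p$ and $\operatorname{Ent}f=\mathbb E f\ln f-\mathbb Ef\ln\mathbb Ef$.

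**Lemma 1.** *For $f>0$, $\ \operatorname{Ent}f\le\mathbb E\sum_{a\in D}\Theta\big(f(D),f(D-a)\big)$.*

*Proof.* A law with log-concave generating polynomial and marginals $p_e$ satisfies $\ln\mathbb E\prod_{e\in D}t_e\le\sum_ep_e(t_e-1)$. By the variational formula for relative entropy, with $t_e=p'_e/p_e$, any law with marginals $p_e'$ has relative entropy at least $\sum_e\Theta(p'_e,p_e)$ with respect to it.

Normalize $\mathbb Ef=1$ and put $\nu=f\mu$. Give the links independent uniform labels in $[0,1]$, and let $D_t$ be the part of $D$ with labels below $t$. Given $D_t$, the generating polynomial of $D\setminus D_t$ under $\mu$ is a rescaled derivative of the original one, so it is log-concave.

Let $I(t)$ be the $\nu$-average of the relative entropy between the conditional laws under $\nu$ and $\mu$, and let $p'_e,p_e$ be their marginals. Then $I(0)=\operatorname{Ent}f$ and $I(1)=0$. The process $D_t$ acquires $e$ at rate $p'_e/(1-t)$ under $\nu$ and $p_e/(1-t)$ under $\mu$. The chain rule for relative entropy gives

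$$-I'(t)=\frac{\mathbb E_\nu\sum_e\Theta(p'_e,p_e)}{1-t}\le\frac{I(t)}{1-t}.$$

Thus $I(t)/(1-t)$ is nondecreasing, and $I(0)\le-I'(1)$. At $t=1$ the rates are $\nu(D+e)/\nu(D)$ and $\mu(D+e)/\mu(D)$, so $-I'(1)$ is the stated right-hand side. ∎

Write $\nabla_aX=X(D)-X(D-a)$. Linearizing the lemma gives

$$\operatorname{Var}X\le\mathbb E\sum_{a\in D}(\nabla_aX)^2. \tag{7}$$

For $f=e^{\theta X}$ with $|\theta\nabla_aX|\le1$, we also have

$$\Theta\big(f(D),f(D-a)\big)\le\theta^2(\nabla_aX)^2\min\{f(D),f(D-a)\}. \tag{8}$$

We now construct the field. The diamond lattice is connected, vertex-transitive and 4-regular, hence 4-edge-connected [15]. By (1) it is rigid, and so is $H$. Scan the links of $H$, first those of $D$ in uniformly random order, then those of $G$ in the order of independent exponential clocks with rates $z_e$. Discard a link whenever the remaining links still make the whole sample rigid. This is the greedy algorithm of the dual matroid.

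The survivors are $2(N-1)$ independent links, and they include $r(G)$ links of $G$. Given $G$, let $\beta_e$ be the probability that $e$ survives. Let $\psi_e$ be the probability that $e$ is an absent link that survives, and $\chi_e$ the probability that it is a present link that is discarded. Then $\sum\psi_e=F$ and $\sum\chi_e=R$. Define

$$\xi_e=\beta_e-\mathbf 1_{e\text{ bridge}}=\mathbf 1_{e\text{ chord}}-\mathbf 1_{e\in D}+\psi_e-\chi_e,\qquad \sum_e\xi_e=-2 .$$

For a cell $i$, put

$$h_i=\frac{2}{M^3}+\sum_{e\in i}\xi_e,\qquad g_i=\sum_{e\in i}\big(\mathbf 1_{e\text{ chord}}+\mathbf 1_{e\in D}+\psi_e+\chi_e\big).$$

Then $\sum_ih_i=0$ and $g_i\ge\sum_{e\in i}|\xi_e|$. Translation invariance gives $\mathbb Eh_i=0$. It also gives $\mathbb Eg_i\le C$, because $F\le|D|$ and $R\le M^3+2$.

**Lemma 2.** *If $|b_i|\le1$, $b$ is supported on $k$ cells, and $|\theta|\le1/6$, then*

$$\ln\mathbb E\,e^{\theta\sum_ib_ih_i}\le C\theta^2k .$$

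*The same holds with $g_i-\mathbb Eg_i$ in place of $h_i$. Changing one link of $G$ changes $\beta$ by at most 2 in $\ell^1$ norm, and its sum over any set of links by at most 1.*

*Proof.* Extend $b$ to links and put $v=\sum_ez_eb_e^2\le Ck$. The response of the field to one link is nonlocal, but we show that it is reciprocal.

Give every link a clock, and let $B_t$ be the set whose clocks have rung by time $t$. Then

$$\chi_e=z_e\int_0^\infty\Pr\big(e\notin\mathrm{cl}(D\cup B_t)\big)\,dt .$$

Hence $\chi_e(D)-\chi_e(D+a)=z_eK(a,e)$, where

$$K(a,e)=\int_0^\infty\Pr\big(e\in\mathrm{cl}(D\cup B_t+a)\setminus\mathrm{cl}(D\cup B_t)\big)\,dt .$$

The matroid exchange axiom gives $K(a,e)=K(e,a)$. Also $\sum_ez_eK(a,e)\le1$, since $R$ changes by at most 1. For $X=\sum b_e\chi_e$, Cauchy–Schwarz and symmetry give

$$\sum_{a\notin D}z_a\big(X(D+a)-X(D)\big)^2\le\sum_{a,e}z_az_eK(a,e)\,b_e^2\le v .$$

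Use Lemma 1, the second choice in (8), and $\mu(D+a)\le e^Yz_a\mu(D)$. For $f=e^{\theta X}$ they yield $\operatorname{Ent}f\le e^Y\theta^2v\,\mathbb Ef$.

For $e\in D$ we have $\psi_e=\int_0^1\Pr(e\in\mathrm{cl}(D_t-e))\,dt$. For distinct $a,e\in D$, with $D'_t=D_t\setminus\{a,e\}$,

$$\nabla_a\psi_e=\int_0^1t\,\Pr\big(e\in\mathrm{cl}(D'_t+a)\setminus\mathrm{cl}(D_t')\big)\,dt .$$

The matrix $(\nabla_a\psi_e)_{a,e\in D}$ is therefore symmetric and nonnegative. Its row sums are at most 1, since $F$ changes by at most 1. So $X=\sum b_e\psi_e$ satisfies

$$\sum_{a\in D}(\nabla_aX)^2\le Q:=\sum_{e\in D}b_e^2 ,$$

and the same is true of $X=\sum b_e\mathbf 1_{e\in D}$. Lemma 1, the first choice in (8), and the variational formula give

$$\operatorname{Ent}f\le\theta^2\,\mathbb E[fQ]\le\theta^2\big(\operatorname{Ent}f+\mathbb Ef\,\ln\mathbb Ee^Q\big).$$

Domination gives $\ln\mathbb Ee^Q\le Cv$.

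In all three cases, $\operatorname{Ent}f\le C\theta^2v\,\mathbb Ef$ for $|\theta|\le1/2$. Integrating in $\theta$ (Herbst's argument) gives $\ln\mathbb Ee^{\theta(X-\mathbb EX)}\le C\theta^2v$. Hölder's inequality combines the three terms.

Finally, removing $a$ from $G$ lowers $\mathbf 1_{a\in G}$ by 1. It raises every $\psi_e-\chi_e$ weakly, by a total of 1. This proves the last claim. ∎

The next estimate uses the coarse-graining introduced by Fisher, Fröhlich and Spencer for the random-field Ising model, and used again by Ding and Zhuang [16]. This is where three dimensions matter. A *wall* is a set $B$ of cells that is connected through faces, edges or corners. It *bounds* a set $W$ of cells if every cell outside $W$ that shares a face with $W$ lies in $B$. Write $h(W)=\sum_{i\in W}h_i$, and define $g(B)$ likewise.

**Lemma 3.** *Let $n\ge1$, and let $t$ exceed a suitable constant. Except with probability $Ce^{-ctn^{1/4}}$, every wall $B$ of at most $n$ cells through a given cell, and every $W$ that it bounds, satisfy $|h(W)|+g(B)\le tn$.*

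*Proof.* There are at most $e^{Cn}$ walls. By Lemma 2, all have $g(B)\le tn/2$ except with probability $e^{-ctn}$.

Let $W_j$ be the union of the dyadic blocks of side $2^j$ that are at least half filled by $W$, and put $b^{(j)}=\mathbf 1_{W_j}-\mathbf 1_{W_{j+1}}$. The last $W_j$ is empty or the whole sample, and $h$ sums to zero on both. So $h(W)=\sum_j\sum_ib_i^{(j)}h_i$.

Consider a block of side $2^{j+1}$ on which $b^{(j)}\ne0$. Both $W$ and its complement fill at least $1/16$ of it. By the isoperimetric inequality in a cube, it contains at least $c4^j$ boundary faces of $W$. As $W$ has at most $6n$ boundary faces, there are at most $Cn4^{-j}$ such blocks. Thus $b^{(j)}$ is supported on at most $Cn2^j$ cells, and it vanishes unless $4^j\le Cn$.

Each of these blocks meets $B$, and $B$ can be toured from the given cell in $2n$ steps. Choose a cell of $B$ in each block and list these cells in tour order. The list is specified by at most $Cn4^{-j}$ displacement vectors of total length at most $6n$. Each block carries one of at most $3^8$ patterns. Over all walls, the number of possible $b^{(j)}$ is therefore at most $\exp[C(j+1)n4^{-j}]$.

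Apply Lemma 2 with $\theta=\pm2^{-5j/4}/6$. For a fixed $b^{(j)}$,

$$\Pr\Big(\Big|\sum_ib_i^{(j)}h_i\Big|>\tfrac1{14}\,tn\,2^{-j/4}\Big)\le2\exp\big[-(t/84-C)\,n2^{-3j/2}\big].$$

For large $t$ this outweighs the number of choices. The thresholds sum to less than $tn/2$. Summing the probabilities over $j$ with $4^j\le Cn$ gives the stated bound. ∎

To connect the field with rigidity, let $E(T)$ be the set of links of $H$ inside a nonempty set $T$, and let $A(T)$ be the number of bridges of $H$ leaving $T$. Define the *slack*

$$\sigma(T)=2(|T|-1)-\beta(E(T))=\tfrac12A(T)-2-\xi(E(T)). \tag{9}$$

The survivors are independent, so $\sigma\ge0$. They contain a basis of $G$, so every cluster has slack zero.

Let $T$ be connected and let $P$ be a component of $H-T$. Then

$$\sigma(V\setminus P)\le\sigma(T). \tag{10}$$

Indeed, for each other component $P'$, the inequality $\sigma(V\setminus P')\ge0$ says that the links touching $P'$ carry $\beta$-weight at least $2|P'|$. Adding $P'$ to $T$ thus cannot increase the slack.

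Two elementary facts control small sets.

*(a) If $|T|\ge2$ and $T$ has diameter below $\ell/2$, then $\sigma(T)\ge1$.* Each site lies on six zigzag chains, and each bridge lies on three. Every chain meeting $T$ leaves it at least twice. Two sites share at most three chains, so $A(T)\ge6$. The two ends of a chord share only one, so $A(T)\ge8$ if $T$ contains a chord. Now use (9), $\beta_e\le1$, and the fact that $T$ contains at most one chord.

*(b) If $S$ is a cluster and $P$ is a component of $H-S$, at least three bridges touching $P$ are broken.* Contract $V\setminus P$ to a point. The bridges then form a 4-edge-connected graph, which by (1) stays rigid after any two deletions. With at most two broken bridges, $S\cup P$ would be rigid, contradicting the maximality of $S$.

A *cut* is a division of $H$ into two connected sides. Its *area* $A$ is the number of crossing bridges, and at most $A$ chords cross. Call a cut *weak* if one side has slack below 2.

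We describe cuts by a standard cycle-space argument [17]. Group the crossing links into components by joining those on a common hexagon or triangle of $H$. Each component meets each such ring an even number of times. These rings and three winding cycles generate all cycles of $H$. If a component has diameter below $L/10$, the winding cycles can be chosen to avoid it. It then meets every cycle evenly, so it disconnects $H$ and must be the whole cut.

Consequently a cut with $A\le cL$ has an *inside* of diameter at most $CA$. A cut with several components has at most $CA/L$ of them, and they can be joined by paths of $CM$ cells each. In every case, the cells containing ends of crossing links, together with their neighbors, lie in a wall $B$ of at most $n=\lceil C(A/\ell+1)\rceil$ cells.

Each cell outside $B$ lies, with its neighbors, entirely on one side. For either side $T$, let $W$ be the set of cells outside $B$ that lie in $T$. Then $B$ bounds $W$, and (9) gives

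$$\sigma(T)\ge A/2-2-h(W)-g(B).$$

Apply Lemma 3 with $t=A/(4n)\ge c\min(A,\ell)$. For $A$ and $\ell$ above a constant,

$$\Pr(\text{a weak cut of area }A\text{ passes through a given cell})\le Ce^{-cA^{1/4}}. \tag{11}$$

We can now prove that rigidity is all or nothing. Fix a small $\eta>0$. Choose $A_0$ large, then $\ell\gg A_0$, and put $A_1=(\ln N)^5$. Define $\Phi_i\in[0,1]$ for each cell $i$ as follows.

- Set $\Phi_i=1$ if two broken bridges within distance $\ell$ of the cell lie within distance $CA_0$ of each other.
- Otherwise let $\Phi_i$ be the largest value of $\min\{1,(2-\sigma(T))_+\}$, where $T$ is either side of a cut with $A_0\le A\le A_1$ whose inside contains an end of a link of $i$.

Call the cell *bad* if $\Phi_i=1$ and *good* otherwise. A link is called good or bad according to its cell. Domination and (11) give

$$\mathbb E\Phi_i\le CA_0^3\ell^{-3}+C\sum_{A\ge A_0}A^3e^{-cA^{1/4}}\le\eta/2 .$$

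Since the total of $\beta$ is fixed, the slack of either side depends only on $\beta$ on links touching the inside. By Lemma 2, changing one link changes $\sum_i\Phi_i$ by at most $CA_1^3$. By (7), this sum has variance $o(M^6)$.

Therefore the following event $\mathcal G$ has probability tending to 1:

- no weak cut has area above $A_1$;
- at most $\eta M^3$ cells are bad;
- at most $C\sqrt\eta\,M^3$ broken bridges are bad.

The first statement follows from (11). For the third, domination and the law of large numbers bound the sum over cells of the squared number of broken bridges by $CM^3$. Cauchy–Schwarz and the second statement then apply.

**Lemma 4.** *On $\mathcal G$, for large $M$, the following hold.*

*(i) Every connected $T$ with $|T|\le m$ that contains a good link has $\sigma(T)\ge1$.*

*(ii) Let $G'$ be $G$, or $G$ with one link removed. Either one cluster of $G'$ contains both ends of every good link, or all its clusters have at most $m$ sites and none contains a good link.*

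*Proof.* (i) Let $P$ be the component of $H-T$ containing the exterior of a box around $T$. By (10) it suffices to bound $\sigma(V\setminus P)$. Use (a) if the area is below $A_0$, the definition of a good cell if it lies in $[A_0,A_1]$, and the absence of weak cuts if it is larger.

(ii) Let $S$ be a cluster of $G'$ with $|S|\ge2$, and let $P$ be any component of $H-S$. By (10), $V\setminus P$ has slack zero when computed for $G'$. By Lemma 2, it has slack at most 1 for $G$. So this cut has area at most $A_1$, and its inside has at most $(CA_1)^3\le m$ sites.

Suppose $V\setminus P$ is the inside for some $P$. Then $|S|\le m$. Fact (a), applied to $G'$, shows that the area is at least $A_0$, so all links inside $S$ are bad.

Otherwise every $P$ is an inside. If its area is at least $A_0$, all links touching $P$ are bad by definition. If its area is smaller, (b) supplies three broken bridges of $G'$ touching $P$, hence two of $G$, and these links are again bad. So $S$ contains both ends of every good link. ∎

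This proves the first assertion of the theorem, on taking $\eta<\varepsilon$. It also shows that on $\mathcal G$ a good link is spanned exactly when there is a giant cluster.

Next we bound $R$ and $F$. Fix a partition $\mathcal P_m$ attaining $R_m$. Its non-singleton parts may be taken connected, with positive terms in (3). Since $r(G)=\sum_{e\in G}\beta_e$,

$$\Xi=\sum_{T\in\mathcal P_m}2(|T|-1)+\#\{\text{links of }G\text{ between parts}\}-r(G)\ \ge\sum_{T\in\mathcal P_m}\sigma(T).$$

By Lemma 4(i), at most $\Xi$ parts contain a good link. Because $A(T)\ge4$, each term in (3) is at most the number of chords inside $T$. On $\mathcal G$ this gives

$$R\le\eta M^3+(m+1)\,\Xi. \tag{12}$$

Without a giant cluster, $\Xi=0$ on $\mathcal G$, so $R\le\eta M^3$. With one, $F\le C\sqrt\eta\,M^3$, because restoring the unspanned broken bridges makes the sample rigid. Put $\delta=\sqrt\eta$ and take $\ell^{-3}\le\eta$. The identity $R-F=n_+-n_-+2$ now shows that, on $\mathcal G$,

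$$n_+-n_-\le C\delta M^3\ \text{ if }J=-1,\qquad n_+-n_-\ge-C\delta M^3\ \text{ if }J\ge0. \tag{13}$$

Detailed balance determines the densities. Pass to a subsequence along which $a_\pm$ and all $\pi_j=\Pr(J\ge j)$ converge, and use the same symbols for the limits. By (7), $n_\pm/M^3\to a_\pm$ in mean square. Define $\Lambda\in[0,Y]$ by

$$e^{-\Lambda}=1-(1-e^{-Y})\Pi .$$

For each link $e$, (2) gives exactly

$$\Pr(e\in G)=z_e^{-1}\,\mathbb E\big[\mathbf 1_{e\in D}\,e^{-Y\mathbf 1(e\text{ spanned})}\big].$$

Sum this over chords, and separately over bridges. On $\mathcal G$, "spanned" may be replaced by "$J\ge0$" for all but $C\delta M^3$ absent links. Hence

$$a_+=\kappa u(1-a_+)e^{-\Lambda}+O(\delta),\qquad u=a_-e^{-\Lambda}+O(\delta). \tag{14}$$

It follows that $a_+-a_-=\Delta(\Lambda)+O(\delta)$, where

$$\Delta(\Lambda)=\frac{\kappa u}{e^\Lambda+\kappa u}-ue^\Lambda,\qquad \Delta'(\Lambda)\le-u .$$

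Since $n_\pm$ are concentrated, (13) gives two implications:

$$\Pi<1\ \Rightarrow\ \Delta(\Lambda)\le C\delta,\qquad \Pi>0\ \Rightarrow\ \Delta(\Lambda)\ge-C\delta. \tag{15}$$

Now $\Delta(Y)>0$ exactly when $u<u_1$, and $\Delta(0)<0$ exactly when $u>u_2$. In between, $\Delta(\lambda)=0$. Thus (15) forces $|\Lambda-\lambda|\le C\delta$, which proves (4) for small $\eta$.

If $u\le u_1-\varepsilon$, then $\Delta$ is bounded below on $[0,Y]$ by a positive number independent of $\eta$. For small $\eta$, (15) forces $\Pi=1$ exactly. Then $R\ge n_+-n_-$ and (12) give the lower bound on $\Xi$, proving (I). The same reasoning forces $\Pi=0$ when $u\ge u_2+\varepsilon$, proving (III).

In the range (II), $\lambda$ is bounded away from $0$ and $Y$, so $0<\Pi<1$. In particular, $\Xi=0$ with probability bounded below. Changing one link changes $\Xi$ by at most 1, so (7) gives $\operatorname{Var}\Xi\le CM^3$. Together these imply $\Xi\le N^{2/3}$ with probability tending to 1. The bound on $R$ then follows from (12).

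It remains to prove (5). Call a bridge *typical* if it is present, is good, and joins two different parts of $\mathcal P_m$. On $\mathcal G\cap\{\Xi\le N^{2/3}\}$, all but a fraction $C\delta$ of the bridges are typical. Removing a typical bridge $e$ leaves $R_m$ unchanged, and Lemma 4(ii) gives two cases.

- If $G-e$ has a giant cluster, it spans $e$. Then $R(G)=R(G-e)+1$ and $J(G)=J(G-e)+1$.
- Otherwise $G-e$ does not span $e$. Then $\Xi(G)=\Xi(G-e)=0$, so $J(G)\le0$.

Thus, for $j\ge0$, $J(G-e)\ge j$ is equivalent to $J(G)\ge j+1$. By (2),

$$\mathbb E\big[n_-\mathbf 1_{J\ge j}\big]=w\,\mathbb E\sum_{\text{bridges }e\in G}e^{Y[R(G)-R(G-e)]}\,\mathbf 1_{J(G-e)\ge j}.$$

Divide by $uM^3$ and pass to the limit to obtain

$$(1-C\delta)\,e^Y\pi_{j+1}\le\frac{a_-}{u}\,\pi_j\le e^Y(\pi_{j+1}+C\delta).$$

Since $a_-/u=e^\lambda+O(\delta)$, we get

$$\pi_{j+1}\le(e^{\lambda-Y}+C\delta)\,\pi_j,\qquad |\pi_{j+1}-e^{\lambda-Y}\pi_j|\le C\delta .$$

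The factor $e^{\lambda-Y}$ is bounded away from 1. Iterating from $\pi_0=\Pi$ gives (5) for small $\eta$. The subsequence was arbitrary, so the theorem is proved. ∎

The theorem gives the stress-free character of the IP a precise form. In region I the number of extended stresses is proportional to the volume, up to logarithms. In region II it is of order one however large the sample. To the accuracy of (5), the network in region II is found in one of three states:

| State | Probability |
|---|---|
| Flexible, $J=-1$ | $(e^{Y-\lambda}-1)/(e^Y-1)$ |
| Rigid, with stress only in small clusters, $J=0$ | $(e^{Y-\lambda}-1)(e^\lambda-1)/(e^Y-1)$ |
| Rigid, with finitely many extended stresses, $J\ge1$ | $(e^\lambda-1)/(e^Y-1)$ |

At $\lambda=Y/2$ the rigid, stress-free state has probability $\tanh(Y/4)$, which approaches 1 on cooling. In that state, breaking any typical bridge destroys the giant cluster. This is the self-organized criticality seen numerically in two dimensions at zero temperature [4], now established in three dimensions at finite temperature.

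The edges of the window are true transitions. For a fixed large $\ell$, the limit of $\Pi$ is identically 1 in region I and identically 0 in region III, and $\Pi$ takes intermediate values in region II. No analytic crossover behaves in this way. By (6) the window closes at $Y=0$, so it owes its existence to stress avoidance.

Inside the window, (4) gives $a_+=a_-=a$ with $a=1-e^{2\lambda}/\kappa$. Non-bridging oxygen and five-fold Ge therefore occur in equal numbers. The fraction of newly added soda that makes five-fold Ge is $1/2$ inside the window and $(1-a)/(2-a)$ just outside either edge. These jumps in slope could be sought in speciation measurements.

The same formulas bear on the germanate anomaly. Filling a chord raises the Ge coordination and closes a three-membered ring, so it combines the two structural explanations discussed in [1]. Assume additive partial volumes, so that the volume per cell is $\mathcal V=\mathcal V_0-v_+a_++v_-a_-$ with $v_\pm>0$. Use the limiting values (4). Outside the window,

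$$u\frac{d\mathcal V}{du}=-v_+a_+(1-a_+)+v_-a_- .$$

In region I, $a_-\le a_+$ and $1-a_+\ge e^{2Y}/\kappa$. In region III, $a_-\ge a_+$ and $1-a_+\le1/\kappa$. In region II, $\mathcal V=\mathcal V_0-(v_+-v_-)a$, and $a$ increases with $u$. Consequently, whenever

$$\frac1\kappa<\frac{v_-}{v_+}<\frac{e^{2Y}}{\kappa}, \tag{16}$$

the volume per Ge decreases up to $x_2$ and increases afterwards. Its global minimum is a cusp at the rigidity boundary, without fine tuning. The measured minimum is broad and lies near $18\%$, close to the measured rigidity boundary at $19\%$ [1].

These are results about an idealized model. The joints are generic, the five-fold sites are sparse and periodic, and the composition is set through the soda activity. Weak non-covalent forces are omitted, and they can suppress the window [18]. We have not estimated how large $\ell$ must be, so (6) is not a prediction of the values $14\%$ and $19\%$. At fixed $\ell$, each boundary is located within a layer whose width in $u$ vanishes as $\ell\to\infty$. We do not prove that each layer contains only one transition.

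In summary, stress avoidance alone produces an intermediate phase in a three-dimensional oxide network with short-range bonds at finite temperature. In the dilute limit its two boundaries, its speciation and the distribution of its extended stresses are all explicit, and condition (16) ties the volume minimum to its rigidity boundary.
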